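\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}

\title[Integral Points via the Hyperbola Method]{Integral Points on a Quartic del Pezzo Surface via the Hyperbola Method}
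\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Ortmann's asymptotic formulas for integral points of bounded height on a quartic del Pezzo surface of type $\mathbf{A}_3$ over imaginary quadratic fields. We sort the points by the denominators of two affine coordinates and apply Dirichlet's hyperbola method. The proof needs no universal torsor, treats both boundaries at once, and removes a factor $\log\log B$ from the error terms.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The number of rational points of bounded height on a Fano variety is the subject of Manin's conjecture \cite{FMT89,BM90}. Its counterpart for integral points was developed by Chambert-Loir and Tschinkel \cite{CLT10} and by Wilsch \cite{Wil24}.

For del Pezzo surfaces without a large group action, the usual approach is the \emph{universal torsor method}. Derenthal and Frei \cite{DF14} set it up for rational points over imaginary quadratic fields, with the surface studied here as their example, and Frei and Pieropan \cite{FP16} extended it to all number fields. Derenthal and Wilsch \cite{DW24} applied it to integral points on a quartic surface of type $\mathbf{A}_1+\mathbf{A}_3$ over $\QQ$. Building on these three papers, Ortmann \cite{Ort23} counted integral points on a quartic surface of type $\mathbf{A}_3$ over imaginary quadratic fields.

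Later work covers other surfaces over arbitrary number fields: quintic surfaces in \cite{BD25}, and the surface of type $\mathbf{A}_1+\mathbf{A}_3$ in \cite{BDOW26}. The latter paper shortens the counting argument for its surface, and still relies on twisted torsors and o-minimal structures. We are not aware of a second proof of Ortmann's theorem.

Here we give one whose only analytic input is Gauss's estimate for the number of lattice points in a disc.

\subsection{The counting problem}
Fix an imaginary quadratic field $K\subset\CC$ with ring of integers $\OK$, and write $\norm{z}=|z|^2$ for $z\in\CC$. Let $S\subset\PP^4_K$ be the surface
\begin{equation}\label{eq:surface}
x_0x_1-x_2x_3=x_0x_3+x_1x_3+x_2x_4=0.
\end{equation}
The complement of its five lines is $V=S\setminus\{x_0x_3=0\}$.

Put $J_1=\{0,1,2,3\}$ and $J_2=\{0,2,3\}$. The equations $x_j=0$ for $j\in J_i$ define the $i$th \emph{boundary}, which is the singular point of $S$ for $i=1$ and a line for $i=2$. A point $\bm{x}=(x_0:\dots:x_4)\in V(K)$ is integral with respect to this boundary, or \emph{$i$-integral}, if
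\begin{equation}\label{eq:integral}
\sum_{j\in J_i}x_j\OK=\sum_{j=0}^4x_j\OK.
\end{equation}
With $\mathfrak{N}$ denoting the ideal norm, its height is
\begin{equation}\label{eq:height}
H_i(\bm{x})=\frac{\max_{j\in J_i}\norm{x_j}}{\mathfrak{N}\bigl(\sum_{j\in J_i}x_j\OK\bigr)}.
\end{equation}
Let $N_i(B)$ be the number of $i$-integral points $\bm{x}\in V(K)$ with $H_i(\bm{x})\le B$. These are the counting functions of \cite{Ort23}.

Let $\Delta_K$, $h_K$ and $\omega_K$ be the discriminant, the class number and the number of roots of unity of $K$. Set
\[
\kappa=\frac{2\pi}{\sqrt{|\Delta_K|}},\qquad
\rho_K=\frac{\kappa h_K}{\omega_K},\qquad
\Theta_r=\prod_{\fp}\left(1-\frac1{\mathfrak{N}(\fp)}\right)^r\left(1+\frac r{\mathfrak{N}(\fp)}\right).
\]

\begin{theorem}\label{thm:main}
For $B\ge3$, we have
\begin{align*}
N_1(B)&=\frac{\pi^2\rho_K^3}{18|\Delta_K|}\,\Theta_3\,B(\log B)^4+O\bigl(B(\log B)^3\bigr),\\
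N_2(B)&=\frac{11\pi^2\rho_K^2}{18|\Delta_K|}\,\Theta_2\,B(\log B)^3+O\bigl(B(\log B)^2\bigr).
\end{align*}
\end{theorem}

This implies \cite[Theorem 1.1]{Ort23}, in which both error terms are larger by a factor $\log\log B$.

\subsection{The expected asymptotic formula}
Put $r=3$ for $i=1$ and $r=2$ for $i=2$. Our proof produces the main term in the form
\begin{equation}\label{eq:shape}
\rho_K^r\Theta_r\cdot\kappa^2A_i\cdot B(\log B)^{r+1},\qquad A_1=\frac1{72},\quad A_2=\frac{11}{72}.
\end{equation}
By \cite[Section 4]{Ort23}, the factors $\rho_K^r\Theta_r$ and $\kappa^2A_i$ are the finite and archimedean parts of the predicted constant. We neither use nor reprove this interpretation.

\subsection{Strategy of the paper}
In Section~\ref{sec:lattices}, we work in the affine coordinates $x=x_0/x_2$ and $y=x_1/x_2$. Their denominators are described by three ideals $\fa,\fb,\fc$. Once these are fixed, one M\"obius inversion leaves us with a lattice of pairs $(x,y)$. Since we never clear denominators, there are no units to divide out and no relations between ideal classes to track. This replaces the construction of the torsor, its integral model and its twists in \cite[Section 2]{Ort23}.

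In Section~\ref{sec:summations}, we sum over $x$ and $y$ together by the hyperbola method. It suffices to save one logarithm in the error term, so a crude estimate will do. The main term is an explicit monotone function of the norms of $\fa,\fb,\fc$, and partial summation handles the remaining sums. This replaces the general summation results that \cite{Ort23} takes from \cite{DF14}. The resulting integrals need no truncation, and we evaluate them by hand in Section~\ref{sec:constant}. Section~\ref{sec:Q} records the result over $\QQ$.

Several ingredients have precedents. The chart $(x,y)$ and a local description equivalent to Lemma~\ref{lem:local} occur in \cite[Section 4]{Ort23}, where they serve to compute Tamagawa volumes after the count is finished. We use them for the count itself. Our $\fa,\fb,\fc$ are the ideals $I_6,I_4,I_5$ of that paper. Summing first over the larger of two variables, which is the principle behind Dirichlet's method, is also done in \cite{DF14,Ort23}. Lemma~\ref{lem:sum} is an instance of the classical convolution method; compare \cite[Sections 2 and 7]{DF14}. No result of these papers is assumed below.

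\subsection{Notation}
The letters $\fa,\fb,\fc,\fd,\fe,\fq$ denote nonzero ideals of $\OK$, and $\fu,\fw$ denote nonzero fractional ideals. The letter $\fp$ denotes a nonzero prime ideal, with valuation $v_\fp$. \emph{The norm of an ideal is denoted by the corresponding italic letter}, so that $a=\mathfrak{N}(\fa)$, $p=\mathfrak{N}(\fp)$, $u=\mathfrak{N}(\fu)$, and so on. We write $\mu$ for the M\"obius function on ideals, and
\[
\phi^*(\fa)=\sum_{\fd\mid\fa}\frac{\mu(\fd)}d=\prod_{\fp\mid\fa}\left(1-\frac1p\right).
\]
Further, $t_+=\max\{t,0\}$ and $\log^+t=(\log t)_+$. Throughout, $B\ge3$ and $L=\log B$, and implied constants depend only on $K$.

\section{Passage to lattices}\label{sec:lattices}

If $x_2=0$ and $x_0\ne0$, then \eqref{eq:surface} gives $x_1=x_3=0$. Hence $x_2\neq0$ on $V$, and
\[
(x,y)\mapsto\bigl(x:y:1:xy:-xy(x+y)\bigr)
\]
is a bijection from $(K^\times)^2$ to $V(K)$. We identify these two sets.

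\begin{lemma}\label{lem:local}
A point $(x,y)\in(K^\times)^2$ is $1$-integral if and only if every valuation $v=v_\fp$ satisfies one of the following mutually exclusive conditions:
\begin{itemize}
\item[(o)] $v(x)\ge0$ and $v(y)\ge0$;
\item[(a)] $v(x)<0$ and $v(xy)\ge0$;
\item[(b)] $v(y)<0$ and $v(xy)\ge0$;
\item[(c)] $v(x)=v(y)<0$ and $v(x+y)\ge0$.
\end{itemize}
It is $2$-integral if and only if, in addition, case \textup{(b)} never occurs.
\end{lemma}

\begin{proof}
The first four coordinates generate $(\OK+x\OK)(\OK+y\OK)$. This ideal contains $xy(x+y)$ if and only if
\[
v(x)_++v(y)_++v(x+y)\ge0
\]
for all $v$. If neither $v(x)$ nor $v(y)$ is negative, this holds. If exactly one is negative, that one equals $v(x+y)$, so the left-hand side is $v(xy)$. If both are negative, the inequality reads $v(x+y)\ge0$, which forces $v(x)=v(y)$. This proves the first claim.

A point is $2$-integral if and only if it is $1$-integral and $y\in x\OK+\OK+xy\OK$. The last condition holds at $\fp$ in cases (o), (a) and (c), where $v(y)\ge\min\{0,v(x)\}$. It fails in case (b), where $x$, $1$ and $xy$ are integral at $\fp$ but $y$ is not.
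\end{proof}

The \emph{type} of a $1$-integral point is the triple of pairwise coprime ideals
\[
\fa=\prod_{\fp\text{ in case (a)}}\fp^{-v_\fp(x)},\qquad
\fb=\prod_{\fp\text{ in case (b)}}\fp^{-v_\fp(y)},\qquad
\fc=\prod_{\fp\text{ in case (c)}}\fp^{-v_\fp(x)}.
\]
Thus $\OK+x\OK=(\fa\fc)^{-1}$ and $\OK+y\OK=(\fb\fc)^{-1}$. For an $i$-integral point, the ideal \eqref{eq:integral} is therefore $(\fa\fb\fc^2)^{-1}$. Put $T=B/(abc^2)$. By \eqref{eq:height}, the point has height at most $B$ if and only if $T\ge1$ and $(x,y)\in\mathcal{R}_i(T)$, where
\begin{align*}
\mathcal{R}_1(T)&=\{(x,y)\in(K^\times)^2:\norm{x},\norm{y},\norm{xy}\le T\},\\
\mathcal{R}_2(T)&=\{(x,y)\in(K^\times)^2:\norm{x},\norm{xy}\le T\}.
\end{align*}
Accordingly, let $\mathcal{T}_i$ be the set of pairwise coprime triples $(\fa,\fb,\fc)$ with $abc^2\le B$, and with $\fb=\OK$ if $i=2$.

Call a triple $(\fu,\fw,\fq)$ \emph{admissible} if $v_\fp(\fu\fq)=v_\fp(\fw\fq)=0$ for all $\fp\mid\fq$. To such a triple we attach the lattice
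\[
\Lambda(\fu,\fw,\fq)=\{(x,y)\in\fu\times\fw: v_\fp(x+y)\ge0\text{ for all }\fp\mid\fq\}.
\]

\begin{prop}\label{prop:lattices}
For $i\in\{1,2\}$, we have
\[
N_i(B)=\sum_{(\fa,\fb,\fc)\in\mathcal{T}_i}\ \sum_{\fd\mid\fa\fb\fc}\mu(\fd)\,\#\bigl(\Lambda(\fu,\fw,\fq)\cap\mathcal{R}_i(T)\bigr),
\]
where we write $\fd=\fd_1\fd_2\fd_3$ with $\fd_1\mid\fa$, $\fd_2\mid\fb$, $\fd_3\mid\fc$, and put
\begin{equation}\label{eq:uwq}
\fu=\frac{\fb\fd_1\fd_3}{\fa\fc},\qquad
\fw=\frac{\fa\fd_2\fd_3}{\fb\fc},\qquad
\fq=\frac{\fc}{\fd_3}.
\end{equation}
\end{prop}

\begin{proof}
The triples \eqref{eq:uwq} are admissible because $\fc$ is coprime to $\fa\fb$. Let $\Lambda_0$ be the lattice belonging to $\fd=\OK$. Call $\fp$ \emph{defective} for $(x,y)\in\Lambda_0$ if
\[
\fp\mid\fa\fc\ \text{ and }\ v_\fp(x)>-v_\fp(\fa\fc),\qquad\text{or}\qquad
\fp\mid\fb\fc\ \text{ and }\ v_\fp(y)>-v_\fp(\fb\fc).
\]
By Lemma~\ref{lem:local}, the $i$-integral points of type $(\fa,\fb,\fc)\in\mathcal{T}_i$ are exactly the points of $\Lambda_0$ with $xy\ne0$ and no defective prime.

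For $\fp\mid\fc$, the two alternatives are equivalent, since $v_\fp(x+y)\ge0$. So all prime factors of a squarefree $\fd\mid\fa\fb\fc$ are defective for $(x,y)\in\Lambda_0$ if and only if $(x,y)\in\fu\times\fw$. Moreover, $\Lambda_0\cap(\fu\times\fw)=\Lambda(\fu,\fw,\fq)$, because $\fu$ and $\fw$ are integral at the primes that divide $\fc$ but not $\fq$. Inclusion--exclusion gives the formula.
\end{proof}

\section{Summations}\label{sec:summations}

A fractional ideal $\fu$ is a lattice in $\CC$ of covolume $u\sqrt{|\Delta_K|}/2$. Comparing a disc with the fundamental parallelograms that meet it gives Gauss's estimate
\begin{equation}\label{eq:gauss}
\#\{x\in z+\fu:0<\norm{x}\le tu\}=\kappa t+O(1+\sqrt t)\qquad(z\in K,\ t>0).
\end{equation}
It is uniform in $z$. It is also uniform in $\fu$, because scaling $z$ and $\fu$ by an element of $K^\times$ does not change the left-hand side, and the class number is finite.

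For nonzero $x\in\fu$, the number $m=\norm{x}/u$ is the norm of the integral ideal $x\fu^{-1}$, so $m\ge1$. Hence \eqref{eq:gauss} and partial summation give
\begin{equation}\label{eq:sums}
\sum_{x:\,m\le t}1\ll t,\qquad
\sum_{x:\,m\le t}\frac1{\sqrt m}\ll\sqrt t,\qquad
\sum_{x:\,m\le t}\frac1m=\kappa\log^+t+O(1)
\end{equation}
for all $t>0$, where $x$ runs over $\fu\setminus\{0\}$. If $\fu$ also runs over representatives of the ideal classes, then $x\fu^{-1}$ runs $\omega_K$ times over the nonzero ideals. Thus
\begin{equation}\label{eq:ideals}
\sum_{\fa:\,a\le t}\frac1a=\rho_K\log^+t+O(1).
\end{equation}

\subsection{The first summation}

\begin{lemma}\label{lem:hyperbola}
Let $(\fu,\fw,\fq)$ be admissible, and let $0<X,Y\le Z$. For $(x,y)\in\Lambda(\fu,\fw,\fq)$ with $xy\ne0$, put $m=\norm{x}/u$ and $n=\norm{y}/w$. The number of such points with $m\le X$, $n\le Y$ and $mn\le Z$ is
\[
\kappa^2\,\frac Zq\log^+\frac{XY}Z+O(E),\qquad\text{where }E=\frac Zq+\sqrt Z.
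\]
\end{lemma}

\begin{proof}
Fix $x\in\fu$. For $\fp\mid\fq$, we have $v_\fp(x)\ge v_\fp(\fw)$ and $v_\fp(\fw\fq)=0$. By the Chinese remainder theorem, the $y$ with $(x,y)\in\Lambda(\fu,\fw,\fq)$ therefore form exactly one coset of $\fw\fq$ in $\fw$. By \eqref{eq:gauss}, the number of them with $0<n\le t$ is
\begin{equation}\label{eq:fibre}
\kappa t/q+O\bigl(1+\sqrt{t/q}\bigr).
\end{equation}

Every point to be counted has $m\le\sqrt Z$ or $n\le\sqrt Z$. By \eqref{eq:sums} and \eqref{eq:fibre}, the number with both properties is $\ll\sqrt Z(1+\sqrt Z/q)=E$. The number with $m\le\sqrt Z$ is
\[
\sum_{x:\,m\le\min\{X,\sqrt Z\}}\left(\frac\kappa q\min\Bigl\{Y,\frac Zm\Bigr\}+O\biggl(1+\sqrt{\frac Z{qm}}\biggr)\right).
\]
We evaluate this sum by \eqref{eq:sums}. The error terms add up to $O(\sqrt Z+Z^{3/4}q^{-1/2})$. This is $O(E)$, as $Z^{3/4}q^{-1/2}$ is the geometric mean of $Z/q$ and $\sqrt Z$. The main terms with $m\le Z/Y$ contribute $O(Z/q)$. Since $Z/Y\ge1$, the other main terms contribute
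\[
\kappa^2\,\frac Zq\int_{I\cap(0,\sqrt Z]}\frac{\mathrm{d}t}t+O\Bigl(\frac Zq\Bigr),\qquad\text{where }I=\{t:Z/Y\le t\le X\}.
\]
For the points with $n\le\sqrt Z$, the same holds with $X$ and $Y$ interchanged. The substitution $t\mapsto Z/t$ turns that second integral into one over $I\cap[\sqrt Z,\infty)$. Hence the two integrals add up to $\int_I\mathrm{d}t/t=\log^+(XY/Z)$.
\end{proof}

For real $a,b,c\in[1,B]$, define
\[
W_1(a,b,c)=\log^+\frac B{\max\{a,bc\}\max\{b,ac\}},\qquad
W_2(a,c)=\mathbf{1}_{ac^2\le B}\,\log\frac B{\max\{a,c\}}.
\]
Both functions take values in $[0,L]$ and are nonincreasing in each variable. Both vanish for $abc^2>B$, where $b=1$ in the case of $W_2$.

\begin{prop}\label{prop:first}
For $i\in\{1,2\}$ and $r=4-i$, we have
\[
N_i(B)=\kappa^2B\sum_{(\fa,\fb,\fc)\in\mathcal{T}_i}\frac{\phi^*(\fa\fb\fc)}{abc}\,W_i+O(BL^r).
\]
\end{prop}

\begin{proof}
Consider one term in Proposition~\ref{prop:lattices}, and put $Z=T/(uw)$. The conditions $\norm{x}\le T$, $\norm{y}\le T$ and $\norm{xy}\le T$ read $m\le wZ$, $n\le uZ$ and $mn\le Z$. The last of them implies $m,n\le Z$. So Lemma~\ref{lem:hyperbola} applies with $X=Z\min\{1,w\}$, and with $Y=Z\min\{1,u\}$ for $i=1$ and $Y=Z$ for $i=2$. In these two cases,
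\[
\frac{XY}Z=\frac T{\max\{1,u\}\max\{1,w\}}\qquad\text{and}\qquad\frac{XY}Z=\frac T{u\max\{1,w\}},
\]
respectively. If $\fd=\OK$, then $u=b/(ac)$ and $w=a/(bc)$, which gives $\log^+(XY/Z)=W_i$. A general $\fd$ multiplies $u$ and $w$ by factors in $[1,d]$, so $\log^+(XY/Z)=W_i+O(\log d)$.

By \eqref{eq:uwq}, we have $Z=B/(abd_1d_2d_3^2)$. As $abc^2\le B$, it follows that
\[
\frac Zq=\frac B{abcd}\qquad\text{and}\qquad\sqrt Z\le\sqrt{\frac B{abd}}\le\frac B{abc\sqrt d}.
\]
Therefore
\[
\#\bigl(\Lambda(\fu,\fw,\fq)\cap\mathcal{R}_i(T)\bigr)=\frac B{abc}\left(\frac{\kappa^2W_i}d+O\Bigl(\frac1{\sqrt d}\Bigr)\right).
\]
Multiplying by $\mu(\fd)$ and summing gives the stated main term. Exactly $r$ of the ideals $\fa,\fb,\fc$ vary, so by \eqref{eq:ideals} the total error is
\[
\ll B\biggl(\sum_{\fa:\,a\le B}\frac1a\sum_{\fd\mid\fa}\frac1{\sqrt d}\biggr)^r
\ll B\biggl(L\sum_{\fd}d^{-3/2}\biggr)^r\ll BL^r.\qedhere
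\]
\end{proof}

\subsection{The remaining summations}

\begin{lemma}\label{lem:sum}
Let $r\in\{2,3\}$, and let $W\colon[1,B]^r\to[0,L]$ be nonincreasing in each variable. Then
\[
\sum_{\substack{\fa_1,\dots,\fa_r\text{ pairwise coprime}\\a_1,\dots,a_r\le B}}
\frac{\phi^*(\fa_1\cdots\fa_r)}{a_1\cdots a_r}\,W(a_1,\dots,a_r)
=\rho_K^r\Theta_r\,\mathcal{I}(W)+O(L^r),
\]
where
\[
\mathcal{I}(W)=\int_{[1,B]^r}W(t_1,\dots,t_r)\,\frac{\mathrm{d}t_1\cdots\mathrm{d}t_r}{t_1\cdots t_r}.
\]
\end{lemma}

\begin{proof}
Let $g(\fa_1,\dots,\fa_r)$ be $\phi^*(\fa_1\cdots\fa_r)$ for pairwise coprime ideals, and $0$ otherwise. This function is multiplicative, so we can write
\begin{equation}\label{eq:convolution}
g(\fa_1,\dots,\fa_r)=\sum_{\fe_1\mid\fa_1,\dots,\fe_r\mid\fa_r}h(\fe_1,\dots,\fe_r),
\end{equation}
where $h$ is the multiplicative function with local generating series
\[
\sum_{k_1,\dots,k_r\ge0}h(\fp^{k_1},\dots,\fp^{k_r})z_1^{k_1}\cdots z_r^{k_r}
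=\biggl(1+\Bigl(1-\frac1p\Bigr)\sum_{j=1}^r\frac{z_j}{1-z_j}\biggr)\prod_{j=1}^r(1-z_j).
\]
This is a polynomial of degree at most $r$ with bounded coefficients. Its constant term is $1$ and its linear coefficients are $-1/p$. Its value at $z_1=\dots=z_r=1/p$ is $(1-1/p)^r(1+r/p)$. Writing $e=e_1\cdots e_r$, we obtain
\begin{equation}\label{eq:h}
\sum_{\fe_1,\dots,\fe_r}\frac{|h(\fe_1,\dots,\fe_r)|}{e^{2/3}}=\prod_\fp\bigl(1+O(p^{-4/3})\bigr)\ll1,\qquad
\sum_{\fe_1,\dots,\fe_r}\frac{h(\fe_1,\dots,\fe_r)}e=\Theta_r.
\end{equation}

Now fix $\fe_1,\dots,\fe_r$. For $1\le t\le B$, \eqref{eq:ideals} gives
\[
\sum_{\fa:\,\fe_j\mid\fa,\ a\le t}\frac{e_j}a=\rho_K\log^+\frac t{e_j}+O(1),
\]
which is both $O(L)$ and $\rho_K\log t+O(\log(2e))$. By partial summation, every nonincreasing function $f\colon[1,B]\to[0,L]$ satisfies
\[
\sum_{\fa:\,\fe_j\mid\fa,\ a\le B}\frac{e_j}af(a)=\rho_K\int_1^Bf(t)\,\frac{\mathrm{d}t}t+O\bigl(L\log(2e)\bigr).
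\]
Apply this to $W$ in one variable at a time. At each step, the other $r-1$ sums or integrals multiply the error by $O(L^{r-1})$. Hence
\[
\sum_{\substack{\fa_1,\dots,\fa_r\\\fe_j\mid\fa_j,\ a_j\le B}}\frac{W(a_1,\dots,a_r)}{a_1\cdots a_r}
=\frac{\rho_K^r\,\mathcal{I}(W)}e+O\Bigl(L^r\,\frac{\log(2e)}e\Bigr).
\]
We multiply by $h(\fe_1,\dots,\fe_r)$ and sum over all $\fe_1,\dots,\fe_r$. The lemma then follows from \eqref{eq:convolution} and \eqref{eq:h}.
\end{proof}

\section{The leading constant}\label{sec:constant}

\begin{lemma}\label{lem:integrals}
We have $\mathcal{I}(W_1)=\frac1{72}L^4$ and $\mathcal{I}(W_2)=\frac{11}{72}L^3$.
\end{lemma}

\begin{proof}
Substituting $(a,b,c)=(B^\alpha,B^\beta,B^\gamma)$ gives $\mathcal{I}(W_1)=A_1L^4$ and $\mathcal{I}(W_2)=A_2L^3$, where
\begin{align*}
A_1&=\int_{\RR_{\ge0}^3}\bigl(1-\max\{\alpha,\beta+\gamma\}-\max\{\beta,\alpha+\gamma\}\bigr)_+\dd\alpha\dd\beta\dd\gamma,\\
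A_2&=\int_{\alpha,\gamma\ge0,\ \alpha+2\gamma\le1}\bigl(1-\max\{\alpha,\gamma\}\bigr)\dd\alpha\dd\gamma.
\end{align*}

The first integrand is symmetric in $\alpha$ and $\beta$. On the half where $\alpha=\beta+\delta$ with $\delta\ge0$, the two maxima add up to $2\beta+\gamma+\delta+\max\{\gamma,\delta\}$. This is symmetric in $\gamma$ and $\delta$, so we halve again and put $\gamma=\delta+\varepsilon$ with $\varepsilon\ge0$. Thus
\[
A_1=4\int_{\RR_{\ge0}^3}(1-2\beta-3\delta-2\varepsilon)_+\dd\beta\dd\delta\dd\varepsilon=\frac4{2\cdot3\cdot2\cdot4!}=\frac1{72}.
\]

The line $\alpha=\gamma$ cuts the second domain into two triangles. They share the vertices $(0,0)$ and $(\frac13,\frac13)$, and their third vertices are $(1,0)$ and $(0,\frac12)$. Their areas are $\frac16$ and $\frac1{12}$. On each triangle the integrand is affine, so its mean is the mean of its values at the vertices. Thus
\[
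A_2=\frac16\cdot\frac59+\frac1{12}\cdot\frac{13}{18}=\frac{11}{72}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $W_i$ vanishes for $abc^2>B$, the sum in Proposition~\ref{prop:first} is the sum in Lemma~\ref{lem:sum} with $W=W_i$ and $r=4-i$. Therefore
\[
N_i(B)=\kappa^2\rho_K^r\Theta_r\,B\,\mathcal{I}(W_i)+O(BL^r).
\]
By Lemma~\ref{lem:integrals}, the main term is \eqref{eq:shape}. Inserting $\kappa^2=4\pi^2/|\Delta_K|$ gives the theorem.
\end{proof}

\section{Counting over the rational numbers}\label{sec:Q}

For $K=\QQ$, define $N_i(B)$ as before, now with $\norm{x}=|x|$.

\begin{theorem}\label{thm:Q}
For $K=\QQ$ and $B\ge3$, we have
\begin{align*}
N_1(B)&=\tfrac1{18}\,\Theta_3\,B(\log B)^4+O\bigl(B(\log B)^3\bigr),\\
N_2(B)&=\tfrac{11}{18}\,\Theta_2\,B(\log B)^3+O\bigl(B(\log B)^2\bigr).
\end{align*}
\end{theorem}

\begin{proof}
We still have $\norm{x}=\mathfrak{N}(x\OK)$, and \eqref{eq:gauss} holds with $\kappa=2$. The proof above therefore applies unchanged, with $\rho_\QQ=1$, and gives the main term \eqref{eq:shape}.
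\end{proof}

\begin{remark}
The version of \cite{Ort23} dated 24 July 2023 states the factors $\frac1{144}$ and $\frac{11}{72}$ in its Theorem~5.1. This appears to be a slip. The substitutions prescribed in the proof of that theorem, applied to Propositions~3.4 and~3.7 there, also yield $\frac1{18}$ and $\frac{11}{18}$.
\end{remark}

\end{document}
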